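# All-order renormalization and a unitary causal S-matrix for string-localized fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaß proved that a string-localized propagator, smeared in its string directions, has its wavefront set inside that of the Feynman propagator. We extend this from one line to every Feynman graph, for all masses and all integer spins. The renormalized amplitudes are covariant distributions in the positions and string directions, and they obey power counting. We classify their ambiguities and deduce that interactions of dimension at most four need only finitely many types of counterterm. We also show that these Feynman rules in general violate unitarity, however they are renormalized. A universal reweighting of cycles of retarded propagators repairs this. It gives causal, covariant and unitary time-ordered products of arbitrary Wick polynomials at every order, with unchanged tree graphs.

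## 1. Previous results and what is new

String-localized potentials [MSY] live on Hilbert space and have ultraviolet dimension one for every spin. The best previous results on their renormalization that I know of are the following.

* Cardoso, Mund and Várilly [CMV] determined the time-ordered products of *linear* fields away from intersecting strings. They left Wick polynomials open. Their method was extended to the second order of the Yang–Mills vertex in [GGM].
* Gaß [G] proved the wavefront bound quoted above. Hence products of propagators between two vertices exist away from the coincidence point. He left open the Epstein–Glaser construction and the classification of its ambiguities.
* Rehren [R] proves string independence at tree level for the bosonic Standard Model interactions. He also reports ongoing work at loop level on one model, massive QED, in which some gaps remain. That work splits strings into short heads and tails, and finds ambiguities given by delta functions with string-dependent coefficients.

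The new results are the renormalization of all graphs (Theorem 1), the construction of unitary causal time-ordered products (Theorem 2), and the classification of renormalizations (Theorem 3). They hold at all orders and for arbitrary polynomial interactions. String independence and the adiabatic limit are separate, model-dependent questions and are not treated here.

We use Speer's analytic renormalization [S] and Atiyah's theorem on complex powers [A]. Dang [D] used complex powers in this way for point-localized Lorentzian fields. Our splitting of convolution kernels is similar in spirit to the one reported in [R]. That cycles of retarded propagators obstruct unitarity is known from noncommutative field theory [BDFP, Re].

## 2. Setting and theorems

Let $M$ be Minkowski space with signature $(+,-,-,-)$. Let $V_\pm$ be its open light cones and $H$ the open set of spacelike vectors. Write $\hat f(p)=\int e^{ipx}f(x)\,dx$ and $a(i\partial)f=\mathcal F^{-1}(a\hat f)$. The scalar Feynman propagator has wavefront set
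$$\Gamma_F=\{(x;\lambda x):x^2=0,\ x\ne0,\ \lambda>0\}\cup\{(0;p):p\neq0\}.$$

### 2.1 Fields

Fix finitely many Hermitian free Bose fields of definite masses, forming Lorentz multiplets. Each is point-localized, $\Phi(x)$, or string-localized, $\Phi(x,e)$, and has a dimension $\dim\Phi\ge1$.

A *leg* is an expression $v=\partial^\alpha\Phi$ or $v=\partial^\alpha\Phi(\cdot,c)$, where $c\in\mathcal D(H)$ is real. Put $\dim v=\dim\Phi+|\alpha|$. Put $C_v=\{0\}$ in the first case and $C_v=[0,\infty)\operatorname{supp}c$ in the second. Each string-localized leg has its own test function.

For legs of equal mass $m$, the two-point function and the propagator are
$$W_{vv'}=a_{vv'}(i\partial)\Delta^+,\qquad D_{vv'}=a_{vv'}(i\partial)\Delta^F,$$
where $\Delta^+$ and $\Delta^F$ are those of the scalar field of mass $m$. For unequal masses both vanish. We use three properties of the symbols.

**(A1)** $a_{vv'}$ is a finite sum of smooth, positively homogeneous functions on $M\setminus0$. Their degrees are integers $d$ with
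$$d_m\le d\le\dim v+\dim v'-2,$$
where $d_0=-1$ and $d_m=-3$ for $m>0$. Each term depends linearly and continuously on each test function.

**(A2)** The symbols are Lorentz covariant and satisfy
$$a_{v'v}(p)=a_{vv'}(-p)=\overline{a_{vv'}(p)},\qquad a_{\partial_\mu v,v'}=-ip_\mu a_{vv'}.$$

**(A3)** The inverse Fourier transform of each homogeneous term is supported in $\overline{C_{v'}-C_v}$.

These hold in the setting of [G]. Indeed, $r$ smeared string integrations give the multiplier $q_{r,0}[c]$, where
$$q_{r,\epsilon}[c](p)=\int_0^\infty\frac{u^{r-1}}{(r-1)!}\,e^{-\epsilon u}\,\hat c(-up)\,du .$$
Since $\hat c$ is a Schwartz function, $q_{r,0}[c]$ is smooth off $0$ and homogeneous of degree $-r$. Also $|q_{r,\epsilon}[c](p)|\le C|p|^{-r}$ uniformly in $\epsilon\geq0$.

The symbols in [G] are sums of terms $p^\alpha q_{r,0}[c_1](p)\,q_{r',0}[c_2](-p)$, where $c_1,c_2$ are polynomial multiples of the test functions. The lower bounds in (A1) are exactly the infrared conditions imposed there. For $\epsilon>0$, $q_{r,\epsilon}[c_1]$ is the Fourier transform of a finite measure on $-C_v$. Dominated convergence therefore gives (A3).

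In particular, we cover the potentials $A_{\mu_1\dots\mu_s}(x,e)$ of every mass and spin, with $\dim A=1$. Their propagators may be kinematic, or non-kinematic as in [G] with constants respecting (A2). We also cover field strengths, scalar fields, and the Proca field with its escort.

### 2.2 Graphs

A *graph* $G$ has a set $V$ of $n$ vertices and finitely many edges. Each edge $\ell$ joins distinct vertices $i(\ell),j(\ell)$ and carries legs $v_\ell,v'_\ell$ at these ends. Multiple edges are allowed. Put
$$x_\ell=x_{i(\ell)}-x_{j(\ell)},\qquad D_\ell=D_{v_\ell v'_\ell}(x_\ell),$$
$$\delta(G)=\sum_\ell(\dim v_\ell+\dim v_\ell'),\qquad \omega(G)=\delta(G)-4(n-1).$$

The subgraph induced on $I\subset V$ is $G[I]$. Given a partition of $V$, a *cross edge* joins different blocks. The *coincidence partition* of $x\in M^V$ groups the vertices with equal positions. We write $\operatorname{sd}t\le\delta$ if $\lambda^{\delta+\epsilon}t(\lambda\,\cdot)\to0$ as $\lambda\downarrow0$, for every $\epsilon>0$.

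A *renormalization* is a family $t_G\in\mathcal D'(M^V)$ with the following properties (compare [NST]).

**(R1)** $t_G=1$ for a single vertex. The family is translation invariant, Lorentz covariant and equivariant under graph isomorphisms. It is linear in each leg and continuous in each test function $c$.

**(R2)** Near a point with coincidence partition $P$,
$$t_G=\prod_{I\in P}t_{G[I]}\prod_{\ell\text{ cross}}D_\ell .$$

**(R3)** $\operatorname{sd}t_G\le\delta(G)$.

By the kernel theorem, $t_G$ is a distribution jointly in the positions and the string directions. The product in (R2) always satisfies Hörmander's criterion, as the proof of Lemma 4 shows. Condition (R2) says that renormalization takes place only where vertices coincide, and that subdivergences are treated consistently.

**Theorem 1.** *There is a renormalization such that, for every $G$, each $(x;k)\in\operatorname{WF}(t_G)$ has the form*
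$$k_i=\sum_{i(\ell)=i}p_\ell-\sum_{j(\ell)=i}p_\ell,\qquad p_\ell=0\ \text{ or }\ (x_\ell;p_\ell)\in\Gamma_F. \tag{1}$$
*It obeys the Leibniz rule for derivatives at each vertex. For forests, $t_G=\prod_\ell D_\ell$.*

For a single edge, (1) is the main theorem of [G].

### 2.3 Time-ordered products

Let $B_1,\dots,B_n$ be formal monomials in legs. A set of disjoint pairs of factors, each pair taken from two different monomials, defines a graph $G$. Let $N_G(x)$ be the Wick product of the unpaired factors. A family $t_G$ then defines the Wick expansion
$$T(B_1(x_1),\dots,B_n(x_n))=\sum_Gt_G(x)\,N_G(x), \tag{2}$$
where the sum runs over all such sets of pairs.

Write $T(I)$ for the time-ordered product of the $B_i$ with $i\in I$, and put $T(\emptyset)=1$. For $F=\int gL$ with $g\in\mathcal D(M)$, the S-matrix is the formal series $S(F)=\sum_n\frac{i^n}{n!}T(F^{\otimes n})$.

A vertex $i$ is localized at $x_i$ and on its strings $x_i+[0,\infty)e$. Following [CMV], $I$ is *later than* $J$ if no localization point of $I$ lies in the closed past cone of a localization point of $J$. Consider these axioms.

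**(T1)** $T$ is symmetric and $T(B)={:}B{:}$. It is an operator-valued distribution in all positions and string directions, on a common invariant dense domain.

**(T2)** $T$ is Poincaré covariant and commutes with derivatives.

**(T3)** $T(I\sqcup J)=T(I)T(J)$ on the interior of the set of positions and directions where $I$ is later than $J$.

**(T4)** $T$ has the form (2), with $\operatorname{sd}t_G\le\delta(G)$, and $t_G=\prod D_\ell$ for forests.

**(T5)** $\sum_{I\sqcup J=V}(-1)^{|I|}\,T(I)^*T(J)=0$ for $V\ne\emptyset$.

Axiom (T5) makes $S(F)$ unitary for real $F$.

**Theorem 2.**

(a) *The renormalization of Theorem 1 gives products $T$ satisfying (T1)–(T4).*

(b) *If the fields include the photon potential with its kinematic propagator and a massive scalar, then no renormalization gives products satisfying (T5).*

(c) *For every field content as in §2.1, there are products $T^{\mathrm u}$ satisfying all of (T1)–(T5). They agree with $T$ when all the fields involved are point-localized.*

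Thus (R2) and unitarity can each be achieved together with (T1)–(T4), but in general not simultaneously.

### 2.4 Ambiguities

A *counterterm family* assigns to each graph a polynomial $Q_G$ in the differences $\partial_{x_i}-\partial_{x_j}$. Its degree is at most $\omega(G)$, so $Q_G=0$ if $\omega(G)<0$. We require $Q_G=1$ for a single vertex, and the covariance, equivariance, linearity and continuity of (R1). The coefficients of $Q_G$ are therefore covariant distributions in the string directions of $G$.

**Theorem 3.** *Fix a renormalization $t$. There is a bijection $Q\mapsto t'$ from counterterm families to renormalizations, under which $S_{t'}(F)=S_t(Z(F))$ for $F=\int gL$. Here*
$$Z(F)=\sum_{n\ge1}\frac{i^{n-1}}{n!}\sum_G\int Q_G\big(g(x_1)\cdots g(x_n)N_G(x)\big)\Big|_{x_1=\dots=x_n=y}\,dy, \tag{3}$$
*and $G$ runs over the pairings of $n$ copies of $L$. If $L$ has dimension at most four, so does every monomial in $Z(F)$.*

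When all strings in $L$ are smeared with one function $c$, there are only finitely many such monomials. For example, every polynomial of degree at most four in potentials of arbitrary spin is renormalizable in this sense. The coefficients of the counterterms may depend on $c$.

## 3. Regularized kernels

Fix a unit of mass. For $z\in\mathbb C$ define
$$\hat\Delta^F_z=-i(m^2-p^2-i0)^{-1-z},\qquad \hat\Delta^{\bar F}_z=i(m^2-p^2+i0)^{-1-z},$$
$$\hat\Delta^\pm_z=\theta(\pm p^0)\big(\hat\Delta^F_z+\hat\Delta^{\bar F}_z\big).$$
At $z=0$ these are the usual scalar distributions.

Let $a$ be smooth and homogeneous of integer degree $d\ge d_m$, and let $\#\in\{F,\bar F,+,-\}$. If $m>0$, then $\hat\Delta_z^\#$ is smooth near $0$, so $a\hat\Delta^\#_z$ is defined. If $m=0$, we define $\hat\Delta_z^\#$ and $a\hat\Delta^\#_z$ by unique homogeneous extension from $M\setminus0$ [H, §3.2]. The result is meromorphic in $z$, with poles only where $2z$ is a positive integer.

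A *kernel of weight* $\delta\geq0$ is a finite sum of families $a(i\partial)\Delta^\#_z$ with $d_m\le d\le\delta-2$. It has *type* $\#$ if only that superscript occurs.

We use the classical position-space formula [GS, Ch. III; Ri]
$$\Delta^\#_z(x)=\sigma_\#^{\,z-1}f_z(x^2)+\tilde f_z(x^2),\qquad z\notin\mathbb Z, \tag{4}$$
where
$$\sigma_F=-x^2+i0,\qquad\sigma_{\bar F}=-x^2-i0,\qquad\sigma_\pm=-x^2\pm i0\,x^0 .$$
The functions $f_z,\tilde f_z$ are entire and independent of $\#$. They are meromorphic in $z$, with poles in $\mathbb Z$. Formula (4) is the Bessel series of
$$\frac1{\Gamma(1+z)}\int_0^\infty \frac{u^z}{(4\pi u)^2}\,e^{-m^2u-\sigma/4u}\,du .$$
The distributions $\sigma_\#^z$ are holomorphic for $z\notin\mathbb Z$. The difference $\Delta_z^F-\Delta_z^\mp$ is a Riesz distribution supported in $\overline V_\pm$.

Let $\kappa=\mathcal F^{-1}a$. It is homogeneous of degree $-4-d$ and smooth off $0$ [H, §7.1]. Choose $\chi\in\mathcal D(M)$ supported in the Euclidean unit ball and equal to $1$ near $0$.

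**Lemma 1.** *Let $K_z=a(i\partial)\Delta^\#_z$.*

(a) *$K_z=(\chi\kappa)*\Delta_z^\#+s_z$. The function $s_z\in C^\infty(M)$ is continuous in $a$ and meromorphic in $z$, with poles only where $2z$ is a positive integer.*

(b) *Kernels of type $F$ have wavefront set in $\Gamma_F$. Kernels of type $+$ have wavefront set in $M\times\overline V_+$. The estimates are locally uniform in $z$ off the poles, including near $z=0$.*

(c) *$a(i\partial)(\Delta^F_z-\Delta_z^-)$ is supported in the closure of $\overline V_++\operatorname{supp}\kappa$.*

*Proof.* (a) Put $b=a-\widehat{\chi\kappa}$. This is the Fourier transform of $(1-\chi)\kappa$, which is smooth and is homogeneous outside a compact set. Hence $b$ is smooth off $0$ and decreases rapidly at infinity with all its derivatives. So $b\hat\Delta_z^\#$ is a compactly supported distribution plus a Schwartz function times a tempered distribution. Its inverse transform $s_z$ is smooth. Each step is continuous in $a$ and preserves holomorphy.

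(b) For type $+$, the Fourier transform is supported in $\overline V_+$ and is locally bounded in $\mathcal S'$ as a function of $z$. This gives the claim.

For $\Delta^F_z$ the bound follows from (4): off $0$, $\sigma_F^{z-1}$ is the pullback of $(\sigma+i0)^{z-1}$ by $x\mapsto-x^2$. Cauchy's formula extends the estimates across removable poles. Now use (a) with $\chi$ of small support. Near a given point, $(\chi\kappa)*\Delta_z^F=(\chi\kappa)*(\phi\Delta^F_z)$ for a cutoff $\phi$ supported close to that point. The convolution multiplies the Fourier transform by a polynomially bounded function, so it preserves the estimates.

(c) Replace $\chi$ by $\chi(u\,\cdot)$ and let $u\downarrow0$, with $|z|<\frac12$. We claim that the remainder in (a) tends to $0$.

If $m=0$, the remainder is $u^{d+2-2z}s_z(ux)$ by homogeneity, and $d\ge-1$. If $m>0$, then $b$ is replaced by $u^db(p/u)$. Its $L^1$ norm is $O(u^{d+4})$, and away from $0$ its Schwartz seminorms tend to $0$. Since $\hat\Delta_z^\#$ is smooth near $0$, the claim follows.

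The convolutions $(\chi(u\,\cdot)\kappa)*(\Delta^F_z-\Delta^-_z)$ have the stated support, and hence so does their limit. Analytic continuation gives the result for all $z$. ∎

The next lemma puts each kernel into a form suited to resolution of singularities, uniformly under scaling.

**Lemma 2.** *Let $K_z$ have weight $\delta$, and let $0<\epsilon<1$. For $0<\lambda\le1$, the distribution $\lambda^{\delta+\epsilon}K_z(\lambda x)$ is a finite sum of smooth functions $\phi_{z,\lambda}(x)$ and of terms*
$$\int_0^\infty dr\int_{S^3}d\xi\ \phi_{z,\lambda}(x,r,\xi)\,\sigma_\#^{\,z-\nu}(x-r\xi). \tag{5}$$
*The number of terms and the integers $\nu$ are independent of $z$ and $\lambda$. The coefficients in (5) are smooth on $M\times\mathbb R\times S^3$ and vanish for $|r|\ge1$.*

*All the functions $\phi_{z,\lambda}$ are linear and continuous in the symbols, and meromorphic in $z$ with poles in $\frac12\mathbb Z$. They are bounded in $C^\infty$, uniformly in $\lambda$, for $z$ in compact subsets of $0<|z|<\epsilon/2$.*

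*Proof.* A symbol of degree $d\ge0$ can be written as
$$a=\sum_{|\alpha|=d+1}p^\alpha a_\alpha,\qquad a_\alpha=\frac{(d+1)!}{\alpha!}\frac{p^\alpha a}{|p|^{2d+2}},$$
where each $a_\alpha$ has degree $-1$. We may therefore assume that
$$K_z=\partial^\alpha a(i\partial)\Delta^\#_z,\qquad d_m\le d\le-1,\qquad |\alpha|+d\le\delta-2 .$$

Put $\rho=\delta+\epsilon-d$, so that $\rho\ge2+|\alpha|+\epsilon$. Let $Y_\lambda(x)=\lambda^\rho(\partial^\alpha\Delta_z^\#)(\lambda x)$. By (4),
$$Y_\lambda=\lambda^{\rho-2-|\alpha|}\,\partial^\alpha\Big(\lambda^{2z}\sigma_\#^{z-1}f_z(\lambda^2x^2)+\lambda^2\tilde f_z(\lambda^2x^2)\Big).$$
This is a smooth multiple of $\sigma_\#^{z-1-|\alpha|}$ plus a smooth function. Both smooth functions obey the required bounds. In particular, $Y_\lambda$ is bounded in $\mathcal D'$ for the stated $z$ and $\lambda$.

By Lemma 1(a) and the homogeneity of $\kappa$,
$$\lambda^{\delta+\epsilon}K_z(\lambda x)=\big((\chi(\lambda\,\cdot)\kappa)*Y_\lambda\big)(x)+\lambda^{\delta+\epsilon}(\partial^\alpha s_z)(\lambda x).$$
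The last term is smooth and bounded as required.

Let $\psi(y)=-y^\mu\partial_\mu\chi(y)$. Then $\chi(\lambda y)=\chi(y)+\int_\lambda^1\psi(uy)\,du/u$. A change of variables turns the convolution into
$$\big((\chi\kappa)*Y_\lambda\big)(x)+\int_\lambda^1u^{\delta+\epsilon}\big((\psi\kappa)*Y_{\lambda/u}\big)(ux)\,\frac{du}u .$$
Since $\psi\kappa\in\mathcal D(M)$ and $\delta+\epsilon>0$, the integral is bounded in $C^\infty$.

Finally, in polar coordinates $\kappa(y)\,dy=r^{-1-d}\kappa(\xi)\,dr\,d\xi$, and $r^{-1-d}$ is a polynomial. So $(\chi\kappa)*Y_\lambda$ is a term (5) plus a smooth function, with the required bounds. ∎

## 4. Products of kernels

### 4.1 Continuation and finite part

We use the following theorem [A; see also BG].

> Let $F_1,\dots,F_L$ be nonzero real-analytic functions on a connected real-analytic manifold. Let $\Omega$ be defined by finitely many analytic inequalities. Then $1_\Omega\prod|F_\ell|^{z_\ell}$ continues from $\operatorname{Re}z_\ell>0$ to a meromorphic family of distributions on $\mathbb C^L$. Over a relatively compact set, and near any given $z$, the family becomes holomorphic after multiplication by finitely many nonzero affine functions of $z$.

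The proof is the same for any number of exponents. Hironaka's theorem, applied to the product of all the functions involved, reduces the statement to monomials on orthants.

We also use Speer's evaluator [S]. Let $f$ be a germ at $0\in\mathbb C^L$ that is a holomorphic function divided by a product of linear forms. Choose an ordering $\pi$ of the variables and a torus $|z_{\pi(j)}|=r_j$. If $r_1$ and all ratios $r_{j+1}/r_j$ are small enough, none of the forms vanishes on this torus. By Cauchy's theorem, the mean of $f$ over the torus is then independent of the radii. Let $\operatorname{ev}f$ be the average of these means over all $\pi$.

The map $\operatorname{ev}$ is linear and symmetric in the variables. It gives $f(0)$ if $f$ is holomorphic, and it sends $\overline{f(\bar z)}$ to $\overline{\operatorname{ev}f}$. It is multiplicative on functions of disjoint sets of variables. The reason is that a uniformly random ordering induces independent uniform orderings on disjoint subsets.

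**Lemma 3.** *Assign a kernel $K_\ell$ of weight $\delta_\ell$ to each edge of a graph. The product $\prod_\ell K_{\ell,z_\ell}(x_\ell)$ is a continuous function when all $\operatorname{Re}z_\ell$ are large and $z_\ell\notin\frac12\mathbb Z$. It continues meromorphically, with poles on affine hyperplanes. The distribution*
$$\Big[\prod_\ell K_\ell\Big]:=\operatorname{ev}\prod_\ell K_{\ell,z_\ell}(x_\ell)$$
*is linear and continuous in each symbol. Its scaling degree is at most $\sum\delta_\ell$.*

*Proof.* For large $\operatorname{Re}z$, $\sigma_\#^{z-\nu}(y)$ is continuous. It equals $|y^2|^{z-\nu}$ on the spacelike region, and that function times $e^{\pm i\pi(z-\nu)}$ on each timelike cone.

Insert Lemma 2 for each of the $L$ edges, expand the product, and test it against $g\in\mathcal D(M^V)$. By Fubini's theorem, we get a finite sum of pairings of
$$1_\Omega\prod_{\ell\in E'}\big|(x_\ell-r_\ell\xi_\ell)^2\big|^{z_\ell-\nu_\ell}$$
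with test functions on $M^V\times(\mathbb R\times S^3)^{E'}$. Here $E'$ is a set of edges. The set $\Omega$ is defined by $r_\ell>0$ and by the causal character of each $x_\ell-r_\ell\xi_\ell$. The test functions are meromorphic in $z$ and are supported in a compact set independent of $\lambda$. Atiyah's theorem gives the continuation.

The distributions displayed above depend neither on the symbols nor on $\lambda$. Hence the same tori compute $\operatorname{ev}$ for all symbols, all $\lambda$, and all $g$ supported in a given compact set. Choose them within $|z_\ell|<\epsilon/2$. Lemma 2 then gives continuity in $g$ and in the symbols. It also shows that
$$\lambda^{\sum\delta_\ell+L\epsilon}\Big[\prod K_\ell\Big](\lambda\,\cdot)$$
is bounded for $0<\lambda\le1$. Since $\epsilon$ is arbitrary, the scaling bound follows. ∎

Linear identities between the regularized products, with coefficients independent of $z$, survive both continuation and evaluation. Therefore the bracket is translation invariant, Lorentz covariant and equivariant under relabelling. It obeys the Leibniz rule and is compatible with complex conjugation. It also has the following property.

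**(V)** If one factor $K_{\ell,z}(x_\ell)$ vanishes on an open set for all $z$, then the bracket vanishes on that set.

### 4.2 Factorization

We need three standard facts [H, §8.2].

* Distributions can be multiplied if no nontrivial sum of covectors, at most one from each wavefront set, vanishes. The wavefront set of the product consists of such sums.
* This product is sequentially continuous under weak convergence with uniform wavefront estimates. Mollifications converge in this sense.
* A translation-invariant distribution on $M^I$ is a pullback from relative coordinates. Its covectors satisfy $\sum_{i\in I}k_i=0$, with uniform estimates on bounded sets of such distributions.

**Lemma 4.** *Let $P$ be a partition of $V$. The identity*
$$\Big[\prod_{\ell\in G}K_\ell\Big]=\prod_{I\in P}\Big[\prod_{\ell\in G[I]}K_\ell\Big]\prod_{\ell\text{ cross}}K_{\ell,0}(x_\ell) \tag{6}$$
*holds, with a Hörmander product on the right, in each of the following cases:*

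1. *everywhere, if there is at most one cross edge;*
2. *everywhere, if $P=\{I,J\}$ and every cross edge has type $+$ with $i(\ell)\in I$;*
3. *near a point with coincidence partition $P$, if every cross edge has type $F$.*

*Proof.* We first check Hörmander's criterion. Suppose that a sum of covectors of the factors vanishes, and let $p_\ell$ be the momenta of the cross edges. The covectors of each block factor sum to zero over that block. Hence the net cross momentum leaving each block is zero.

In case 1, this gives $p_\ell=0$. In case 2, it gives $\sum p_\ell=0$ with all $p_\ell\in\overline V_+$, so all $p_\ell$ vanish.

In case 3, multiply the net energy leaving each block by the time coordinate of that block, and add. This gives $\sum p_\ell^0x_\ell^0=0$. Each nonzero $p_\ell$ is a positive multiple of the nonzero null vector $x_\ell$, and so contributes a positive term. Thus all $p_\ell$ vanish. Since the cones are closed, the conclusion also holds near the given point.

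In each case the block covectors then vanish as well, because they belong to disjoint sets of variables. The criterion holds.

For large $\operatorname{Re}z_\ell$, the regularized version of (6) is an identity between continuous functions. Mollification shows that their pointwise and Hörmander products agree. By Lemma 1(b) and the facts above, the Hörmander product on the right is continuous in $z$ off the polar hyperplanes. It commutes with contour integrals in each variable, as one sees from Riemann sums. It is therefore holomorphic there, and the identity persists under continuation.

Now apply $\operatorname{ev}$. The factors depend on disjoint sets of variables, so they are evaluated separately. The cross factors are holomorphic at $0$. This gives (6). ∎

### 4.3 Proof of Theorem 1

Regard $D_\ell$ as the kernel $a_{v_\ell v_\ell'}(i\partial)\Delta^F_z$, of weight $\dim v_\ell+\dim v'_\ell$. Define
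$$t_G=\Big[\prod_\ell D_\ell\Big].$$
By (A2), this does not depend on the orientations of the edges. Lemma 3 and the remarks after it give (R1), (R3) and the Leibniz rule. Case 3 of Lemma 4 gives (R2). Repeated use of case 1 gives the formula for forests.

To prove (1) at a point $x$, use (R2). The cross edges contribute momenta of the required form. By case 1, each $t_{G[I]}$ is the tensor product of the amplitudes of its connected components. Its covectors therefore sum to zero on each component. Any such covector is produced by momenta on a spanning tree of the component. These edges have $x_\ell=0$, where $\Gamma_F$ allows every momentum. ∎

## 5. Proof of Theorem 2

### 5.1 Operators

Let $\mathcal H_\infty$ consist of the finite-particle vectors in the domain of every power of the Hamiltonian. The following adapts Theorem 0 of Epstein and Glaser [EG].

**Lemma 5.** *Let $t\in\mathcal D'(M^n)$ be translation invariant, $g\in\mathcal D(M^n)$, and $N(x)$ a Wick product of legs. Then $\int tgN$ maps $\mathcal H_\infty$ into itself. It is sequentially continuous in $t$, in $g$ and in each $c$. Moreover $(tN)^*=\bar tN$ on this domain. Products of two such operators obey Wick's theorem, with coefficients $(t\otimes t')\prod W_\ell$.*

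*Proof.* The operators $\sum_i\partial_{x_i}$ annihilate $t$. Hence there is an $r_0$ such that, for every $r$,
$$|\widehat{tg}(k)|\le C_r(1+|k|)^{r_0}\Big(1+\Big|\sum_ik_i\Big|\Big)^{-r}.$$
Expand $N$ in creation and annihilation operators. Let $E$ and $E'$ be the total created and annihilated energies in one term. Its integral kernel is $\widehat{tg}$ times one-particle wave functions $\zeta_v$, with $|\zeta_v|^2=a_{vv}$. On the mass shells, the estimate gives
$$|\widehat{tg}|\le C'_r(1+E)^{r_0-r}(1+E')^{r_0+r}.$$

By (A1), each $\zeta_v$ is square integrable after division by a power of $1+p^0$. So for every $j$ there is a $j'$ such that the kernel times $(1+E)^j(1+E')^{-j'}$ is square integrable. The usual particle-number estimate shows that $\mathcal H_\infty$ is preserved. The formula for the adjoint follows from the kernels.

The constants are uniform along convergent sequences, by the Banach–Steinhaus theorem. Dominated convergence gives continuity. Wick's theorem holds for smooth $t,t'$. The general case follows by mollification, because the coefficients satisfy Hörmander's criterion as in case 2 of Lemma 4. ∎

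### 5.2 Partial orientations

For an edge with symbol $a$, define the kernels
$$K^\circ=\tfrac12a(i\partial)(\Delta_z^++\Delta_z^-),$$
$$K^\to=\tfrac12a(i\partial)(\Delta_z^F-\Delta_z^-),\qquad K^\leftarrow=\tfrac12a(i\partial)(\Delta_z^F-\Delta_z^+).$$
The regularized propagator and two-point function are
$$D=K^\circ+K^\to+K^\leftarrow,\qquad W=K^\circ+K^\to-K^\leftarrow. \tag{7}$$
By (A2), exchanging the ends of the edge exchanges the two arrows. For real $z$, $K^\circ$ is real, while $K^\to$ and $K^\leftarrow$ are imaginary. This follows from (A2) and the identities $\overline{\Delta_z^+}=\Delta_z^-$ and $\overline{\Delta^F_z}=\Delta_z^++\Delta_z^--\Delta^F_z$.

A *partial orientation* $o$ of $G$ puts an arrow on some of its edges. Give an edge the kernel $K^\to$ if its arrow runs from $i(\ell)$ to $j(\ell)$, the kernel $K^\leftarrow$ for the opposite arrow, and $K^\circ$ if it has no arrow. Let $\tau(o)$ be the bracket of these kernels. If $o$ has $|o|$ arrows, then
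$$t_G=\sum_o\tau(o),\qquad\overline{\tau(o)}=(-1)^{|o|}\tau(o). \tag{8}$$

Let $V=I\sqcup J$, and write every cross edge with $i(\ell)\in I$. Let $e_o(J,I)$ count the arrows from $J$ to $I$. For partial orientations $o_I$ of $G[I]$ and $o_J$ of $G[J]$, equation (7) and case 2 of Lemma 4 give
$$\tau(o_I)\,\tau(o_J)\prod_{\ell\text{ cross}}W_\ell=\sum_{o:\ o|_I=o_I,\ o|_J=o_J}(-1)^{e_o(J,I)}\,\tau(o). \tag{9}$$

### 5.3 Universal weights

View $o$ as a directed multigraph on $V$ by ignoring the edges without arrows. Put
$$h_o(I)=|I|+\#\{\text{arrows of }o\text{ with head in }I\}.$$
This function is additive on disjoint sets.

**Lemma 6.** *There is an isomorphism-invariant, rational-valued function $w$ on finite directed multigraphs without self-loops such that:*

1. *$w=1$ on the empty graph and on a single vertex;*
2. *$w(o)$ is the product of the values of $w$ on the strongly connected components of $o$;*
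3. *for $V\neq\emptyset$,*
$$\sum_{I\sqcup J=V}(-1)^{h_o(I)}\,w(o|_I)\,w(o|_J)=0. \tag{10}$$

*Proof.* Use induction on $|V|$. For one vertex, (10) reads $1-1=0$.

Suppose that $o$ is strongly connected and $|V|\ge2$. Let $\Sigma$ be the part of the sum (10) in which both $I$ and $J$ are nonempty. Define $w(o)=-\Sigma/2$. The full sum is
$$\Sigma+\big(1+(-1)^{h_o(V)}\big)\,w(o).$$
It vanishes if $h_o(V)$ is even. If $h_o(V)$ is odd, exchanging $I$ and $J$ shows that $\Sigma=0$, so it vanishes again.

If $o$ is not strongly connected, define $w(o)$ by property 2. There is a splitting $V=V_1\sqcup V_2$ into nonempty sets with no arrow from $V_2$ to $V_1$. For every $I$,
$$w(o|_I)=w(o|_{I\cap V_1})\,w(o|_{I\cap V_2}).$$
So the sum (10) factors into a sum over subsets of $V_1$ and a sum over subsets of $V_2$. On subsets of $V_1$ we have $h_o=h_{o|_{V_1}}$. The first factor therefore vanishes by induction. ∎

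Define $T^{\mathrm u}$ by (2), with the coefficients
$$t^{\mathrm u}_G=\sum_ow(o)\,\tau(o). \tag{11}$$
For example, a directed two-cycle has weight $-1$. For two vertices joined by two edges, this gives
$$t_G^{\mathrm u}=[D_1D_2]-2[K_1^\to K_2^\leftarrow]-2[K_1^\leftarrow K_2^\to].$$

### 5.4 Proof of (a) and (c)

The arguments for (T1)–(T4) use only properties 1 and 2 of $w$. They therefore also apply to the constant weight $1$, which gives $T$.

Axioms (T1) and (T2) follow from Lemma 5, the properties of the bracket, and the kernel theorem. Lemma 3 gives the scaling bound in (T4). A forest has no directed cycle, so all its weights equal $1$ and $t_G^{\mathrm u}=t_G$.

*Causality.* It suffices to work on a product neighbourhood on which $I$ is later than $J$. Let $x$ range over its spacetime factor $U$, and let the functions $c$ be supported in its other factors.

Consider a cross edge with leg $v$ at $i\in I$ and leg $v'$ at $j\in J$. For $x\in U$,
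$$x_j-x_i\notin\overline V_++C_v-C_{v'} .$$
These differences form an open set, so they also avoid the closure of the right side. By (A3) and Lemma 1(c), the kernel of an arrow from $j$ to $i$ vanishes on $U$. By (V), $\tau(o)=0$ on $U$ whenever $e_o(J,I)>0$.

For every other $o$ we have $w(o)=w(o|_I)\,w(o|_J)$. Equation (9) now gives, on $U$,
$$t^{\mathrm u}_G=t^{\mathrm u}_{G[I]}\,t^{\mathrm u}_{G[J]}\prod_{\ell\text{ cross}}W_\ell .$$
By Wick's theorem, this is (T3).

*Unitarity.* By Lemma 5, the coefficient of $N_G$ in the sum (T5) is
$$\sum_{I\sqcup J=V}(-1)^{|I|}\,\overline{t^{\mathrm u}_{G[I]}}\;t^{\mathrm u}_{G[J]}\prod_{\ell\text{ cross}}W_\ell .$$
Conjugation gives a sign for each arrow inside $I$, by (8). Equation (9) gives a sign for each arrow from $J$ to $I$. Together these are exactly the arrows with head in $I$. The coefficient is therefore
$$\sum_o\tau(o)\sum_{I\sqcup J=V}(-1)^{h_o(I)}\,w(o|_I)\,w(o|_J),$$
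which vanishes by (10).

*Point-localized fields.* Suppose that all legs are point-localized. The regularized product of the kernels around a directed cycle is then supported where the vertices of the cycle coincide. For large $\operatorname{Re}z_\ell$ it is a continuous function, so it is zero. Thus $\tau(o)=0$ whenever $o$ has a directed cycle. All other weights equal $1$, so $T^{\mathrm u}=T$. ∎

### 5.5 Proof of (b)

Choose $c\ge0$ with $\int c=1$, and with support so small that $e\cdot e'<0$ for all $e,e'\in\operatorname{supp}c$. Let $\varphi$ be the scalar of mass $m>0$, and put $L_\mu=A_\mu(\cdot,c)\,\varphi$. Suppose that (T5) holds for $T(L_\mu,L_\mu)$, for each $\mu$.

By (R2), the vacuum expectation of this product is $D_{\mu\mu}\Delta^F_m$ at nonzero separation. On $V_+$ we have $\Delta_m^F=\Delta_m^+$, so (T5) gives
$$\operatorname{Re}\big((D_{\mu\mu}-W_{\mu\mu})\,\Delta_m^+\big)=0\quad\text{on }V_+.$$
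The difference $D_{\mu\mu}-W_{\mu\mu}=2K^\leftarrow$ is imaginary. It is smooth on $V_+$, by Lemma 1(a) with $\chi$ of small support. The function $\operatorname{Im}\Delta^+_m$ is analytic on $V_+$ and not identically zero. Hence $D_{\mu\mu}=W_{\mu\mu}$ on $V_+$ for every $\mu$.

Put $q^\nu=q_{1,0}[e^\nu c]$. The kinematic photon symbol [G] is
$$a_{\mu\nu}(p)=-\eta_{\mu\nu}+ip_\mu q_\nu(p)-iq_\mu(-p)p_\nu-p_\mu p_\nu\,q(p)\cdot q(-p).$$
Since $p\cdot q(p)=-i$, its trace is $-2-p^2\,q(p)\cdot q(-p)$. At mass zero, $p^2\hat\Delta^F=i$ and $p^2\hat\Delta^+=0$. Therefore
$$\eta^{\mu\nu}(D_{\mu\nu}-W_{\mu\nu})=-i\beta\quad\text{on }V_+,\qquad\beta=\mathcal F^{-1}\big(q(p)\cdot q(-p)\big).$$

For a test function $f\ge0$, removing the damping in $q_{1,\epsilon}$ by monotone convergence gives
$$\langle\beta,f\rangle=\iint de\,de'\,c(e)c(e')\,(e\cdot e')\int_0^\infty\!\!\int_0^\infty f(u'e'-ue)\,du\,du' .$$
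Fix $e$ with $c(e)>0$. Every vector $y$ equals $u(e+y/u)-ue$, and $c(e+y/u)>0$ for large $u$. So $\langle\beta,f\rangle<0$ for every nonzero $f\ge0$. Taking $f$ supported in $V_+$ gives a contradiction. ∎

## 6. Proof of Theorem 3

The argument follows the classical main theorem of renormalization [PS], with (R2) in place of causal factorization.

Let $Q$ be a counterterm family and $P$ a partition of $V$. We define a distribution $t_{G,P}$. For a test function $g$, start from the formal expression
$$\Big(\prod_{I\in P}Q_{G[I]}\Big)\Big(g\prod_{\ell\text{ cross}}D_\ell\Big).$$
Expand it by the Leibniz rule, absorbing each derivative of a propagator into the leg at the differentiated vertex. Set $x_i=y_I$ for $i\in I$. Each resulting product of propagators belongs to the quotient graph $G/P$, with differentiated legs. Replace that product by the amplitude that $t$ assigns to this graph, and integrate over $y$. This defines $\langle t_{G,P},g\rangle$. Put
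$$(Q\cdot t)_G=\sum_Pt_{G,P}. \tag{12}$$

*The family (12) is a renormalization.* Property (R1) is inherited from $Q$ and $t$.

Each term of $t_{G,P}$ has $j$ derivatives on $g$ and $j'$ extra derivatives on legs, where $j+j'\le\sum_I\omega(G[I])$. The partial diagonal has codimension $4(n-|P|)$. The scaling degree of the term is therefore at most
$$j+4(n-|P|)+\delta(G/P)+j'\le\sum_{I\in P}\delta(G[I])+\delta(G/P)=\delta(G).$$
This proves (R3).

Near a point with coincidence partition $P_0$, only refinements $P$ of $P_0$ contribute to (12). For such $P$, apply (R2) to the quotient graphs and recombine the Leibniz expansion. This gives
$$t_{G,P}=\prod_{I\in P_0}t_{G[I],P|_I}\prod_{\ell\text{ cross for }P_0}D_\ell .$$
To justify the recombination, first replace the last propagators by smooth functions. It is then the definition above, with $g$ replaced by $g\prod D_\ell$. The general case follows by mollification and continuity of the Hörmander products. Summing over $P$ gives (R2).

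*Bijectivity.* Let $t'$ be a renormalization. Suppose that $Q$ has been uniquely determined on graphs with fewer than $n$ vertices, so that $Q\cdot t=t'$ on those graphs. Temporarily set $Q=0$ on all larger graphs.

For $G$ with $n$ vertices, (R2) shows that $t'_G-(Q\cdot t)_G$ is supported on the total diagonal. This difference is translation invariant and has scaling degree at most $\delta(G)$. It therefore equals
$$g\mapsto\int(Q_Gg)(y,\dots,y)\,dy$$
for a unique polynomial $Q_G$ in the differences of derivatives, of degree at most $\omega(G)$. The coefficients of $Q_G$ inherit the properties in (R1). This expression is exactly the one-block term of (12), which completes the induction.

*The S-matrix.* Insert (12) into (2). Matrix elements of $N_G$ on $\mathcal H_\infty$ are smooth, so they may be treated as part of the test function. Given $P$, a pairing consists of pairings inside the blocks and a pairing of the remaining factors between blocks. Write $Z_n$ for the inner sum in (3). Then
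$$T'(F^{\otimes n})=\sum_PT\Big(\bigotimes_{I\in P}Z_{|I|}\Big).$$
The exponential formula gives $S_{t'}(F)=S_t(Z(F))$.

Finally, suppose that $\dim L\le4$. Then $N_G$ has dimension at most $4n-\delta(G)$, and $Q_G$ adds at most $\omega(G)$ derivatives. Every monomial in (3) therefore has dimension at most
$$4n-\delta(G)+\omega(G)=4 .$$
∎

**Scope.** Theorem 3 classifies the short-distance renormalizations for a fixed choice of propagators. The unitary products (11) modify loop graphs also at distinct points, as Theorem 2(b) shows they must in general. No uniqueness is claimed for them. Theorem 2(b) concerns compactly supported couplings, and it does not exclude that the defect cancels in the adiabatic limit of a string-independent model.

## References

[A] M. F. Atiyah, Resolution of singularities and division of distributions, *Comm. Pure Appl. Math.* 23 (1970), 145–150.

[BDFP] D. Bahns, S. Doplicher, K. Fredenhagen, G. Piacitelli, On the unitarity problem in space/time noncommutative theories, *Phys. Lett. B* 533 (2002), 178–181.

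[BG] I. N. Bernstein, S. I. Gelfand, Meromorphic property of the functions $P^\lambda$, *Funct. Anal. Appl.* 3 (1969), 68–69.

[CMV] L. T. Cardoso, J. Mund, J. C. Várilly, String chopping and time-ordered products of linear string-localized quantum fields, *Math. Phys. Anal. Geom.* 21 (2018), 3.

[D] N. V. Dang, Complex powers of analytic functions and meromorphic renormalization in QFT, arXiv:1503.00995.

[EG] H. Epstein, V. Glaser, The role of locality in perturbation theory, *Ann. Inst. H. Poincaré A* 19 (1973), 211–295.

[G] C. Gaß, Renormalization in string-localized field theories: a microlocal analysis, arXiv:2107.12834.

[GGM] C. Gaß, J. M. Gracia-Bondía, J. Mund, Revisiting the Okubo–Marshak argument, arXiv:2108.01792.

[GS] I. M. Gelfand, G. E. Shilov, *Generalized Functions*, Vol. 1, Academic Press, 1964.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

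[MSY] J. Mund, B. Schroer, J. Yngvason, String-localized quantum fields and modular localization, *Commun. Math. Phys.* 268 (2006), 621–672.

[NST] N. M. Nikolov, R. Stora, I. Todorov, Renormalization of massless Feynman amplitudes in configuration space, *Rev. Math. Phys.* 26 (2014), 1430002.

[PS] G. Popineau, R. Stora, A pedagogical remark on the main theorem of perturbative renormalization theory, *Nucl. Phys. B* 912 (2016), 70–78.

[R] K.-H. Rehren, Hidden gauge invariance, arXiv:2605.01453.

[Re] T. Reichenbach, Retarded functions in noncommutative theories, arXiv:hep-th/0412313.

[Ri] M. Riesz, L'intégrale de Riemann–Liouville et le problème de Cauchy, *Acta Math.* 81 (1949), 1–223.

[S] E. R. Speer, *Generalized Feynman Amplitudes*, Annals of Mathematics Studies 62, Princeton University Press, 1969.
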